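\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithmic,hyperref}

\newcommand{\OPT}{{\bf OPT}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\sse}{\subseteq}
\newcommand{\Greedy}{\mathrm{Greedy}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Non-Monotone Submodular Maximization over $p$-Systems:\\
Greedy on a Random Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gupta, Roth, Schoenebeck and Talwar \emph{(WINE '10)} proved that a
non-negative submodular function can be maximized over a $p$-independence
system to within a factor $O(p)$, in time polynomial in both $n$ and $p$. The
known proofs assign the optimal elements to the steps of a greedy algorithm,
and then need a subroutine or a further charging argument for the optimal
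elements that were withheld from it.

\medskip
We give a proof that needs none of these and fits on a page. Discard each
element with probability $1/2$ and run greedy once. An optimal element is at
most as likely to be missed because it was discarded as it is to be picked, and
the two effects cancel. This gives the factor $2(p+1)$, which is below that of
Gupta et al.\ for every $p$. The same lemma gives the guarantee for their own
algorithm.

\medskip
Replacing the coins by random multipliers improves the factor to
$(p+1)^{1+1/p}=p+\ln p+O(1)$. The best previous bound we know of for general
$p$-systems is $(1+\sqrt p)^2$.
\end{abstract}

\section{Introduction}

We give a short proof of the main offline theorem of Gupta, Roth, Schoenebeck
and Talwar~\cite{GRST10}. Their algorithm, Submod-Max-$p$-System, has $p+1$
rounds. Round $i$ runs greedy on the elements not picked in earlier rounds to
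get a set $S_i$, and then runs an $\alpha$-approximation for unconstrained
submodular maximization on $S_i$ to get $S_i'\sse S_i$. The best set seen is
returned.

\begin{theorem}[{\cite[Theorem~3.3]{GRST10}}]\label{thm:grst}
Maximizing a non-negative submodular function over a $p$-system admits a
$(1+\alpha)(p+2+1/p)$-approximation in time $\mathrm{poly}(n,p)$, and
Submod-Max-$p$-System achieves this factor.\footnote{Our greedy algorithm stops
when no positive gain is left. Gupta et al.\ allow this rule, but describe a
version that carries on. Their greedy lemma is false for that version; see
Appendix~\ref{sec:nostop}, where we also recover the bound for it with their
value $\alpha=2.5$.}
\end{theorem}

Since $\alpha\ge1$, this factor always exceeds $2p+4$. We prove the following.
\begin{itemize}
\item One run of greedy on a uniformly random subset of the elements is a
$2(p+1)$-approximation (Theorem~\ref{thm:half}). This gives the first assertion
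of Theorem~\ref{thm:grst}, with no subroutine and no knowledge of~$p$.

\item Submod-Max-$p$-System is a $(2(p+1)+\alpha)$-approximation
(Theorem~\ref{thm:rounds}). This gives the second assertion, and a
deterministic algorithm whenever the subroutine is deterministic.
\end{itemize}
Each is a few lines away from Lemma~\ref{lem:main}, which we prove from the
definitions. The argument also leads to a bound that appears to be new. It is
not needed for Theorem~\ref{thm:grst}.
\begin{itemize}
\item One run of greedy with randomly scaled gains is a
$(p+1)^{1+1/p}$-approximation (Theorem~\ref{thm:mult}). Feldman, Harshaw and
Karbasi~\cite{FHK20} asked whether an additive term of order $\sqrt p$ is
necessary for $p$-systems; it is not.
\end{itemize}
We do not treat the knapsack and secretary results of~\cite{GRST10}.

\subsection{The Main Ideas}

If greedy can see all of an optimal set $C^*$, its output satisfies
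$f(S\cup C^*)\le(p+1)f(S)$. If $S$ and $S'$ are disjoint, then
$f(C^*)\le f(S\cup C^*)+f(S'\cup C^*)$. The difficulty is to use both facts at
once: making two runs disjoint hides elements from them, and some of the hidden
elements may be optimal.

Our observation is that hiding a \emph{random half} costs nothing, since the
first inequality remains true in expectation with the same constant. To see
this, pause greedy when its gains drop to a threshold $\tau$, and let $T$ be its
current set. By the definition of a $p$-system, at most $p|T|$ optimal elements
are either picked or blocked by $T$. Any other optimal element still worth more
than $\tau$ was hidden, and would have been picked had its coin come up the
other way. So on average the hidden elements can take the place of the picked
ones in the count. We then integrate over $\tau$. The second, disjoint solution
is greedy on the other half, and it is needed only in the analysis.

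\subsection{Related Work}

\emph{Repeated greedy.} The proof in~\cite{GRST10} has three components: a
partition of $C^*$ among the greedy steps, following Calinescu et
al.~\cite{CCPV11}; an algorithm for unconstrained maximization~\cite{FMV07}; and
an inequality of Lee et al.~\cite{LMNS10} that combines the rounds. The factor
was improved to about $2p$ in~\cite{MBK16} and to $p+O(\sqrt p)$
in~\cite{FHK17}. The shortest form of this route uses two rounds, as suggested
in~\cite{GRST10} and carried out by Kuhnle~\cite{Kuhnle19}; it still needs the
first two components. Theorem~\ref{thm:half} needs none of the three. In
Theorem~\ref{thm:rounds} we combine two rounds as these papers do, and only the
proof of the greedy lemma differs.

\medskip
\emph{Simultaneous greedy.} Han et al.~\cite{HCCW20} and Feldman et
al.~\cite{FHK20} avoid the subroutine by growing several disjoint solutions
together, and get the factors $2p+2+\epsilon$ and $(1+\sqrt{p+2})^2$
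respectively. The solutions then compete for optimal elements. Even with two
solutions, the analysis of~\cite{HCCW20} distinguishes six classes of optimal
elements and constructs two maps into the solutions. Our proof follows a single
solution and assigns no optimal element to any greedy step.

\medskip
\emph{Randomized greedy.} Greedy on a random sample is the SampleGreedy
algorithm of~\cite{FHK17}, analyzed there for the smaller class of
$p$-extendible systems. For $p$-systems, Han et al.~\cite{HCZ21} accept each
greedy choice with a fixed probability. They obtain $(1+\sqrt p)^2$ with two
solutions and $(1+\sqrt{p+1})^2$ with one. With one solution this is the same as
sampling in advance, and their general bound, stated for two or more solutions,
would evaluate to $2(p+1)$ for one solution and a fair coin. Thus our
contribution in Theorem~\ref{thm:half} is the proof, not the algorithm or the
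factor. Their proof uses a $p$-to-one map into each solution, a classification
of the optimal elements, a bound on the discarded gains, and a sampling
inequality for submodular functions.

\medskip
\emph{Borrowed techniques.} Counting one threshold at a time goes back to the
analysis of greedy for linear objectives~\cite{Jenkyns76,KH78}. Comparing runs
of greedy on a sample with and without one optimal element is used in
distributed maximization~\cite{BENW15}, and recently by V.~Aggarwal~\cite{Agg26}
for streaming over $p$-systems. The factor $(p+1)^{1+1/p}$ also appears
in~\cite{Agg26}, for a streaming local search that requires an exchange property
and runs in polynomial time for fixed $p$. The multipliers and the per-element
analysis of Section~\ref{sec:mult} are modeled on those for vertex-weighted
online matching~\cite{AGKM11,DJK13}.

\subsection{Preliminaries}

Let $\Omega$ be a set of $n$ elements and let $f:2^\Omega\to\mathbb{R}_{\ge0}$
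be \emph{submodular}, that is, $f(A)+f(B)\ge f(A\cup B)+f(A\cap B)$. As $f$ is
non-negative, $f(A)+f(B)$ is an upper bound on each of $f(A\cup B)$ and
$f(A\cap B)$. Write $S+e=S\cup\{e\}$ and $f_S(A)=f(S\cup A)-f(S)$, and call
$f_S(e)=f_S(\{e\})$ the \emph{gain} of $e$. Submodularity gives
$f_T(e)\ge f_S(e)$ for $T\sse S$ and $e\notin S$, and hence
$f_S(A)\le\sum_{e\in A}f_S(e)$.

\medskip\noindent
\textbf{$p$-Systems.} Let $\I\sse2^\Omega$ be non-empty and closed under taking
subsets; its members are \emph{independent}. A \emph{basis} of $Y\sse\Omega$ is
a maximal independent subset of $Y$. For $p\ge1$, the family is a
\emph{$p$-system} if the sizes of any two bases of the same set are within a
factor $p$. Say that an independent set $T$ \emph{spans} $e$ if $e\in T$ or
$T+e\notin\I$. Then
\begin{equation}\label{eq:span}
\text{$T$ spans at most $p|T|$ elements of any independent set $C$.}
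\end{equation}
Indeed, if $D$ is the set of these elements, then $T$ is a basis of $T\cup D$,
and $D$ extends to a basis of $T\cup D$.

We access $f$ and $\I$ through oracles. Let $C^*\in\I$ maximize $f$, and let
$\OPT=f(C^*)$. A \emph{$\rho$-approximation} returns an independent set of
expected value at least $\OPT/\rho$.

\section{Submodular Maximization subject to a $p$-System}
\label{sec:main}

Figure~\ref{alg:greedy} shows the greedy algorithm restricted to a set
$R\sse\Omega$. It makes $O(n^2)$ oracle calls, whatever the value of $p$.

\begin{figure}[ht]
\hrule\medskip
\begin{algorithmic}[1]
\STATE $S\gets\emptyset$
\WHILE{there is a \emph{candidate}, i.e., some $e\in R$ with $S+e\in\I$ and
$f_S(e)>0$}
\STATE add to $S$ the candidate of largest gain, breaking ties by a fixed order
on $\Omega$
\ENDWHILE
\RETURN $S$
\end{algorithmic}
\medskip\hrule
\caption{$\Greedy(R)$}
\label{alg:greedy}
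\end{figure}

\begin{lemma}\label{lem:main}
Let $C\in\I$. Let $R$ be either a uniformly random subset of $\Omega$ or a fixed
superset of $C$. Then $S=\Greedy(R)$ satisfies
$\E[f(S\cup C)]\le(p+1)\,\E[f(S)]$.
\end{lemma}

\begin{proof}
Fix $\tau>0$, and let $T=T_\tau(R)\sse S$ be the set that greedy holds the first
time no candidate has gain above $\tau$. Call $c\in C$ \emph{missed} if
$T+c\in\I$ and $f_T(c)>\tau$. A missed element must lie outside $R$. We claim
that
\begin{equation}\label{eq:flip}
\Pr[c\text{ is missed}]\le\Pr[c\in T].
\end{equation}
If $R$ is a fixed superset of $C$, the left side is zero. For random $R$, take
an outcome in which $c$ is missed, and run greedy on $R+c$. This run copies the
run on $R$ until it picks $c$. At every subset of $T$, the element $c$ is a
candidate with gain above $\tau$, and at $T$ itself it is the only one. So
$c\in T_\tau(R+c)$. The map $R\mapsto R+c$ is one-to-one on sets avoiding $c$,
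which proves~\eqref{eq:flip}.

Any $c\in C$ with $f_S(c)>\tau$ lies outside $T$ and has $f_T(c)>\tau$, so it is
either spanned by $T$ or missed. By~\eqref{eq:span}, the number $N_\tau$ of such
elements satisfies
\[
N_\tau\le p|T|-|C\cap T|+|\{c\in C: c\text{ is missed}\}|,
\]
and so $\E[N_\tau]\le p\,\E|T_\tau|$ by~\eqref{eq:flip}. An element picked with
gain $\delta$ lies in $T_\tau$ only for $\tau<\delta$, and these gains add up to
$f(S)-f(\emptyset)\le f(S)$. Therefore
\[
\E[f_S(C)]\le\E\Big[\sum_{c\in C}f_S(c)\Big]
\le\int_0^\infty\E[N_\tau]\,d\tau
\le p\int_0^\infty\E|T_\tau|\,d\tau\le p\,\E[f(S)].\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:half}
For a uniformly random $R\sse\Omega$, the algorithm $\Greedy(R)$ is a
$2(p+1)$-approximation.
\end{theorem}

\begin{proof}
The sets $S=\Greedy(R)$ and $S'=\Greedy(\Omega\setminus R)$ are disjoint, so
$f(C^*)\le f(S\cup C^*)+f(S'\cup C^*)$. They also have the same distribution, so
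$\OPT\le2\,\E[f(S\cup C^*)]\le2(p+1)\,\E[f(S)]$ by Lemma~\ref{lem:main}.
\end{proof}

The case of a fixed $R$ handles the algorithm of Gupta et al.

\begin{theorem}\label{thm:rounds}
Submod-Max-$p$-System is a $(2(p+1)+\alpha)$-approximation.
\end{theorem}

\begin{proof}
We have $S_1=\Greedy(\Omega)$ and $S_2=\Greedy(\Omega\setminus S_1)$. These sets
are disjoint, and both runs see all of $D=C^*\setminus S_1$. Hence, by
Lemma~\ref{lem:main},
\begin{align*}
\OPT\le f(C^*\cap S_1)+f(D)
&\le f(C^*\cap S_1)+f(S_1\cup D)+f(S_2\cup D)\\
&\le\alpha\,\E[f(S_1')]+(p+1)\big(f(S_1)+f(S_2)\big).
\end{align*}
The output is at least as good as each of $S_1'$, $S_1$ and $S_2$.
\end{proof}

For $\alpha\ge1$ we have $2(p+1)+\alpha<(1+\alpha)(p+2)$, so the proof of
Theorem~\ref{thm:grst} is complete.

\section{A Better Factor using Random Multipliers}
\label{sec:mult}

The factor $2$ in Theorem~\ref{thm:half} arises because a harmful element may be
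picked with probability $1/2$. In this section we lower that probability to
about $(\ln p)/p$ while keeping the inequality of Lemma~\ref{lem:main}.

\subsection{The Algorithm}

Each element $e$ independently draws a multiplier $x_e\in[0,1]$ with
\[
\Pr[x_e\le x]=H(x):=\big(1+p(1-x)\big)^{-1/p}\qquad(0\le x\le1).
\]
(We assume that real numbers can be sampled and compared.) Note that $x_e=0$
with probability $(p+1)^{-1/p}$. The algorithm Scaled-Greedy runs greedy on
$R=\{e:x_e>0\}$, except that it picks the candidate of largest \emph{score}
$x_ef_S(e)$. We chose $H$ so that $H=(1+p(1-x))H'$. This makes $(x+p(1-x))H'$
the derivative of $-(1-x)H$, and so
\begin{equation}\label{eq:H}
\int_\theta^1\big(x+p(1-x)\big)H'(x)\,dx=(1-\theta)H(\theta)
\qquad(0\le\theta\le1).
\end{equation}

\subsection{The Analysis}

\begin{lemma}\label{lem:mult}
For every $C\in\I$, the output $S$ of Scaled-Greedy satisfies
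$\E[f(S\cup C)]\le(p+1)\,\E[f(S)]$.
\end{lemma}

\begin{proof}
Let $\delta_e$ be the gain with which $e$ is picked, or $0$ if $e\notin S$. For
$c\in C$, let $\lambda_c$ be the score of the pick after which the solution
first spans $c$, or $0$ if it never does. By submodularity the scores of
successive picks do not increase. So the picks of score above $\tau>0$ form a
prefix $T$ of the run, and $T$ spans every $c$ with $\lambda_c>\tau$.
Applying~\eqref{eq:span} and integrating over $\tau$ gives
\begin{equation}\label{eq:scores}
\sum_{c\in C}\lambda_c\le p\sum_{e\in\Omega}x_e\delta_e.
\end{equation}
It suffices to show, for each $c\in C$, that
$Z=\lambda_c+p(1-x_c)\delta_c-f_S(c)$ has $\E[Z]\ge0$. Summing over $c$ and
using~\eqref{eq:scores} then gives
$\E[f_S(C)]\le p\,\E[\sum_e\delta_e]\le p\,\E[f(S)]$.

Fix all multipliers other than $x_c$. Call the run with $x_c=0$ the
\emph{reference run}, and let $m$ and $\lambda$ be the values of $f_S(c)$ and
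$\lambda_c$ in it. For any value of $x_c$ there are two possibilities.
\begin{itemize}
\item If $c$ is not picked, the run is the reference run, and $Z=\lambda-m$.
\item If $c$ is picked, then $f_S(c)=0$ and $\lambda_c=x_c\delta_c$, so
$Z=(x_c+p(1-x_c))\delta_c\ge0$. Moreover $\delta_c\ge m$, because $c$ is added
to a prefix of the reference run.
\end{itemize}
If $m\le\lambda$, then $Z\ge0$ always. Otherwise let $\theta=\lambda/m\in[0,1)$,
so that $Z\ge-(1-\theta)m$ always. If $x_c>\theta$, then $c$ is picked. For if
not, the run is the reference run, and while $c$ is unspanned it is a candidate
with score at least $x_cm>\lambda$. The algorithm could then neither stop with
$c$ unspanned nor make the pick of score $\lambda$ that spans it. Averaging over
$x_c$ and using~\eqref{eq:H},
\[
\E[Z]\ge-(1-\theta)m\,H(\theta)
+m\int_\theta^1\big(x+p(1-x)\big)H'(x)\,dx=0.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:mult}
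Scaled-Greedy is a $(p+1)^{1+1/p}$-approximation.
\end{theorem}

\begin{proof}
We use \cite[Lemma~2.2]{BFNS14}: if $g$ is non-negative and submodular, and a
random set $S$ contains each element with probability at most $q$ (not
necessarily independently), then $\E[g(S)]\ge(1-q)g(\emptyset)$. Taking
$g(A)=f(A\cup C^*)$ and $q=1-H(0)$ gives
$\E[f(S\cup C^*)]\ge(p+1)^{-1/p}\,\OPT$. Now apply Lemma~\ref{lem:mult}.
\end{proof}

For $p=2$ the factor is $3\sqrt3\approx5.20$, compared with
$(1+\sqrt2)^2\approx5.83$ in~\cite{HCZ21}. For large $p$ it is $p+\ln p+1+o(1)$.
Polynomially many queries cannot beat $p+\frac12-\epsilon$~\cite{FHK20}, and we
do not know whether $p+O(1)$ is achievable.

\appendix

\section{Greedy without the Stopping Rule}
\label{sec:nostop}

The greedy algorithm described in~\cite{GRST10} accepts negative gains until it
reaches a basis. For this version the inequality $f(S\cup C)\le(p+1)f(S)$ of
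\cite[Lemma~3.2]{GRST10} can fail. Take the $2$-system with bases $\{a,b\}$ and
$\{c\}$. Let $f$ be the cut function of the edge $ab$, plus $1/2$ on sets
containing $c$. Greedy ends with $S=\{a,b\}$, and $f(S)=0$ while $f(S+c)=1/2$.
So the original proof needs the stopping rule too, which is why we read
Theorem~\ref{thm:grst} with it.

Even without the rule, the stated factor holds for integer $p$ and all
$\alpha\le5/2$, which includes the value used in~\cite{GRST10}. We make no claim
about this version for larger $\alpha$.

Let $X_i$ be the set of elements available in round $i$, and let $P_i\sse S_i$
be the prefix picked with positive gains. Let $M$ be the largest value of $f$ on
a subset of any one $S_i$, so that the output has expected value at least
$M/\alpha$. Lemma~\ref{lem:main} applies to $P_i$ and gives
\[
f(P_i\cup C^*)\le f\big(P_i\cup(C^*\cap X_i)\big)+\sum_{j<i}f(C^*\cap S_j)
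\le(p+i)M.
\]
The $P_i$ are disjoint, so submodularity and induction on $\ell$ give
\[
\sum_{i\le\ell}f(P_i\cup C^*)
\ge(\ell-1)f(C^*)+f(P_1\cup\dots\cup P_\ell\cup C^*)\ge(\ell-1)\,\OPT.
\]
With $\ell=\min(p+1,4)$, we find that $\OPT$ is at most $5M$ for $p=1$, at most
$6M$ for $p=2$, and at most $(4p+10)M/3$ for $p\ge3$. In each case
$\OPT\le\frac75(p+2+1/p)M$; for $p\ge3$ this is the inequality $p+21/p\ge8$.
Finally, $\frac75\alpha\le1+\alpha$ when $\alpha\le5/2$.

\end{document}
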